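\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of scattering on $\R^2\times\T$]{A short proof of scattering for the cubic defocusing nonlinear Schr\"odinger equation on the waveguide $\R^2\times\T$}
\author{Claude}
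\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cheng, Guo, Yang and Zhao that every $H^1$ solution of the cubic defocusing nonlinear Schr\"odinger equation on $\R^2\times\T$ is global and scatters. We first prove a space-time bound for the cubic resonant system, by induction on the mass and a bilinear estimate that uses only the transport of mass. This bound contains Dodson's theorem in two dimensions. One integration by parts in time then carries it over to the waveguide. Only the Strichartz estimate and the standard local theory are quoted. No profile decomposition, bilinear restriction theorem or $U^p$, $V^p$ space is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu+\Delta_{\R^2\times\T}u=|u|^2u,\\
u(0)=u_0\in H^1(\R^2\times\T),
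\end{cases}
\end{equation}
for a complex-valued function $u(t,x,y)$, with $x\in\R^2$ and $y\in\T=\R/2\pi\Z$. The flow conserves the mass and the energy,
\[
\int_{\R^2\times\T}|u|^2\dd x\dd y,\qquad
\int_{\R^2\times\T}\tfrac12|\nabla_{x,y}u|^2+\tfrac14|u|^4\dd x\dd y .
\]

On a general waveguide $\R^n\times\T^m$ only the $n$ Euclidean directions disperse at large times. For the defocusing nonlinearity $|u|^{p-1}u$ one therefore expects scattering from $p=1+\frac4n$ up to the energy-critical power. N.~Tzvetkov and N.~Visciglia studied small data on product spaces \cite{TV1}, and proved large data scattering on $\R^n\times\T$ strictly between these two endpoints \cite{TV2}. At the lower endpoint, Z.~Hani and B.~Pausader \cite{HP} reduced the quintic problem on $\R\times\T^2$ to scattering for a resonant system. Below that endpoint modified scattering can occur \cite{HPTV}. Equation \eqref{NLS} lies at the lower endpoint, and X.~Cheng, Z.~Guo, K.~Yang and L.~Zhao \cite{CGYZ} proved the following.

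\begin{theorem}[Scattering in $H^1(\R^2\times\T)$]\label{main}
For every $u_0\in H^1(\R^2\times\T)$, equation \eqref{NLS} has a global solution $u\in C(\R;H^1(\R^2\times\T))$, and there are $u^\pm\in H^1(\R^2\times\T)$ with
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_{\R^2\times\T}}u^\pm\|_{H^1(\R^2\times\T)}=0 .
\]
\end{theorem}

Their proof uses a profile decomposition on the waveguide, an approximation of the large-scale profiles, and the extraction of a minimal counterexample. It also needs scattering for the cubic resonant system
\begin{equation}\label{RS}
i\partial_tu_j+\Delta_{\R^2}u_j=F(u)_j,\qquad
F(z)_j:=\Big(2\sum_{k\in\Z}|z_k|^2-|z_j|^2\Big)z_j,\qquad j\in\Z .
\end{equation}
That is a separate theorem of K.~Yang and L.~Zhao \cite{YZ}, who adapted the argument of B.~Dodson \cite{D} for the mass-critical equation on $\R^2$. Much of the difficulty lies there, so we prove what we need about \eqref{RS} as well.

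\begin{theorem}[Space-time bound for the resonant system]\label{res}
For every $m>0$ there is $\Lambda(m)<\infty$ such that each solution of \eqref{RS} with $\|u(0)\|_{L^2(\R^2;\ell^2)}^2\le m$ is global and satisfies $\|u\|_{L^4(\R\times\R^2;\ell^2)}\le\Lambda(m)$.
\end{theorem}

Our contribution is the proof of these two theorems. It is short for three reasons.
\begin{enumerate}
\item A fast wave crosses the slow part of a solution only once. We express this by a bilinear estimate (Lemma \ref{bil}) in which the slow part enters only through its mass and its mass flux, however long the time interval is. The long-time Strichartz estimate then reduces to one linear recursion between $L^4$ and $L^2$ norms (Lemma \ref{rec}).
\item The recursion needs localization in frequency only, and induction on the mass gives this without compactness. Starting it at the time of lowest frequency, we exclude the quasi-soliton and the frequency cascade of \cite{D} by a single computation.
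\item By the interaction Morawetz estimate, any solution of \eqref{NLS} solves \eqref{RS} at late times up to a small error. Theorem \ref{main} thus follows from Theorem \ref{res} by stability.
\end{enumerate}

Several ingredients come from earlier work. Long-time Strichartz estimates, their combination with a truncated Morawetz estimate, and the use of virial identities to prove them in two dimensions are due to Dodson \cite{D}. The identity in Lemma \ref{mor} is that of Planchon and Vega \cite{PV}; see also \cite{CGT}. Lemma \ref{bil} refines Bourgain's bilinear estimate \cite{B1}. Proofs of such estimates from local conservation laws appear in \cite{PV,IT} and, in div-curl form, in \cite{TZ}. Lemma \ref{split} follows the induction on energy of \cite{B2,CKSTT2}, and the truncated energy is that of the $I$-method \cite{CKSTT1}. Nonresonant terms are removed by integration by parts in time in \cite{HP,CGYZ}, where this is done for large-scale profiles.

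The closest recent work is that of J.~Wang \cite{W1}, who reproved Dodson's theorem using a modified energy and the Planchon--Vega identity; see \cite{W2,SZ} for related results. The translated product norm of Section \ref{se5}, and the observation that each truncation error contains two high-frequency factors, also appear in \cite{W1,W2}. Wang's argument needs no induction on the mass. It treats systems with finitely many components and obtains scattering from the pseudoconformal transformation, which is not a symmetry of \eqref{NLS}. For the waveguide we use a bound that is uniform in the data and allows infinitely many components.

\begin{remark}
Solutions of \eqref{RS} with one nonzero component solve the cubic equation on $\R^2$, so Theorem \ref{res} contains the theorem of \cite{D}. It gives that of \cite{YZ} by persistence of regularity in $j$. Neither theorem is used below.
\end{remark}

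Section \ref{se2} recalls the local theory and Section \ref{se3} proves two interaction estimates. In Section \ref{se4} we show that a failure of Theorem \ref{res} produces frequency-localized solutions, and in Section \ref{se5} we rule them out. Section \ref{se6} proves Theorem \ref{main}.

\subsection{Notation and preliminaries}
Unless stated otherwise, functions are defined on $J\times\R^2$, with $J$ a compact interval, and take values in $\ell^2=\ell^2(\Z)$. The norm and inner product of $\ell^2$ are $|\cdot|$ and $\la\cdot,\cdot\ra$, the latter linear in its first argument. We write $\|f\|_p$ for the $L^p(J\times\R^2)$ norm of $|f|$, $\|f(t)\|_p$ for the norm at a fixed time, and $\|f\|_{L^4(J)}$ to display the interval. The operators $\nabla$, $\Delta$ and the unitary Fourier transform act in $x$, and ``frequency'' refers to the Fourier support in $x$. We put
\[
f^h(t,x)=f(t,x+h),\qquad \cL=i\partial_t+\Delta,\qquad
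\cD G(t)=-i\int_{t_0}^te^{i(t-s)\Delta}G(s)\dd s ,
\]
where the initial time $t_0$ will be clear from the context.

Fix a smooth radial $0\le\varphi\le1$ with $\varphi=1$ on $|\xi|\le1$ and $\varphi=0$ on $|\xi|\ge2$. Let $P_N=\varphi(D/N)$, $f_{\le N}=P_Nf$ and $f_{>N}=f-P_Nf$. The kernels of $P_N$ are bounded in $L^1$ uniformly in $N$. As usual, $A\lesssim B$ means $A\le CB$.

\section{Local wellposedness and stability}\label{se2}

\subsection{The resonant system}
Let $S(J)$ be the space of $f\in C(J;L^2)$ for which
$\|f\|_{S}=\|f\|_{L^\infty L^2}+\|f\|_4+\|\cL f\|_{4/3}$ is finite. The Strichartz estimate \cite{C} states that, for $t_0\in J$,
\begin{equation}\label{str}
\|f\|_{S}\lesssim\|f(t_0)\|_2+\|\cL f\|_{4/3}.
\end{equation}
The $\ell^2$-valued version follows from the scalar one by Minkowski's inequality. For $f,\phi\in S(J)$ we have
\begin{equation}\label{green}
i\frac{\mathrm d}{\mathrm dt}\int\la f,\phi\ra\dd x=\int\la\cL f,\phi\ra-\la f,\cL\phi\ra\dd x .
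\end{equation}
Suppose $t_0$ is an endpoint of $J$. Solving $\cL\phi=H\in L^{4/3}$ with zero data at the other endpoint, we get from \eqref{str} and \eqref{green} that
\begin{equation}\label{dual}
\|f\|_4\lesssim\|f(t_0)\|_2+\sup_{\|\phi\|_S\le1}\Big|\iint\la\cL f,\phi\ra\dd x\dd t\Big| .
\end{equation}
When $t_0$ is an interior point, we use this on each side of $t_0$.

The map $F$ is a cubic polynomial in $z,\bar z$ with $|F(a)-F(b)|\lesssim(|a|+|b|)^2|a-b|$. It satisfies
\begin{equation}\label{ham}
\la F(z),z\ra\ge0,\qquad \mathrm d\la F(z),z\ra=4\re\la F(z),\mathrm dz\ra .
\end{equation}
A \emph{solution} of \eqref{RS} on $J$ is a function $u\in S(J)$ with $\cL u=F(u)$. The usual contraction argument based on \eqref{str} gives a unique local solution for each $L^2$ datum, which continues as long as its $L^4$ norm stays finite; see \cite{C}. The mass $\|u(t)\|_2^2$ is conserved. Solutions are preserved by rotations, by the scaling $\lambda u(\lambda^2t,\lambda x)$ and by the Galilean transformations $e^{-ix\cdot\xi-it|\xi|^2}u(t,x+2t\xi)$. Define
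\[
\Lambda(m)=\sup\{\|u\|_{L^4(J)}:\ u\text{ is a solution of mass at most $m$ on some }J\}.
\]
This is nondecreasing, and finite for small $m$. If $\Lambda(m)<\infty$, all solutions of mass at most $m$ are global. So Theorem \ref{res} says that $\Lambda$ is finite everywhere.

\begin{lemma}[Stability]\label{stab}
Suppose $\Lambda(m)<\infty$ and $L>0$. There is $\delta_0=\delta_0(m,L)>0$ such that, if $f\in S(J)$, $t_0\in J$ and
\[
\|f(t_0)\|_2^2\le m,\qquad\|f\|_4\le L,\qquad\|\cD(\cL f-F(f))\|_4\le\delta_0,
\]
then $\|f\|_4\le\Lambda(m)+1$.
\end{lemma}

\begin{proof}
Let $v$ be the global solution with $v(t_0)=f(t_0)$. Divide the part of $J$ after $t_0$, at times $t_1<t_2<\cdots$, into $O_{m,L}(1)$ intervals on which the $L^4$ norm of $|f|+|v|$ is below a small absolute constant. By \eqref{str}, the numbers $a_i=\|f-v\|_{L^4([t_0,t_i])}$ satisfy
\[
a_{i+1}\le\delta_0+C(L+\Lambda(m))^2a_i+\tfrac12a_{i+1}.
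\]
The same holds before $t_0$. Hence $\|f-v\|_4\lesssim_{m,L}\delta_0$.
\end{proof}

\subsection{The waveguide equation}
Write $u(t,x,y)=\sum_je^{ijy-itj^2}U_j(t,x)$. Then \eqref{NLS} becomes
\begin{equation}\label{WG}
\cL U=F_t(U),\qquad F_t(z)_j=\sum_{j_1-j_2+j_3=j}e^{-it\Omega}z_{j_1}\bar z_{j_2}z_{j_3},
\end{equation}
where $\Omega=j_1^2-j_2^2+j_3^2-j^2=-2(j_2-j_1)(j_2-j_3)$. The terms with $\Omega=0$ add up to $F(z)_j$. The map $F_t$ also satisfies \eqref{ham}, because
\[
\la F_t(z),z\ra=\frac1{2\pi}\int_\T\Big|\sum_je^{ijy-itj^2}z_j\Big|^4\dd y .
\]

Put $|z|_1^2=\sum_j(1+j^2)|z_j|^2$ and $\|U\|_X=\||U|_1+|\nabla U|\|_4$. Young's inequality on $\Z$ and the bound $(\sum_j|z_j|)^2\lesssim|z||z|_1$ give
\begin{align}
\big\||F_t(U)|_1+|\nabla F_t(U)|\big\|_{4/3}&\lesssim\|U\|_4\|U\|_X^2,\label{nl1}\\
\|F_t(U)-F_t(V)\|_{4/3}&\lesssim\big(\|U\|_4\|U\|_X+\|V\|_4\|V\|_X\big)\|U-V\|_4 .\label{nl2}
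\end{align}
By Sobolev embedding, $\|U\|_4\lesssim|J|^{1/4}\|u\|_{L^\infty H^1}$. So the Duhamel map is a contraction, in the $L^4$ metric, on a ball of $X\cap L^\infty H^1$, for a time depending only on $\|u_0\|_{H^1}$. Together with the conservation laws this gives the familiar global theory (compare \cite{TV2}): \eqref{NLS} has a solution $u\in C(\R;H^1)$ with $\sup_t\|u(t)\|_{H^1}<\infty$, and $\|U\|_{X(J)}<\infty$ for every compact $J$.

\begin{lemma}[Scattering norm]\label{crit}
If $\|U\|_{L^4(J)}\le L$, then $\|U\|_{X(J)}\le C(L,u_0)$. If $\|U\|_{L^4([0,\infty))}<\infty$, then $u$ scatters in $H^1$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
On any interval, \eqref{str} and \eqref{nl1} give $\|U\|_X\le C(u_0)+C\|U\|_4\|U\|_X^2$. Divide $J$ into intervals on which $\|U\|_4$ is small in terms of $u_0$, and use a continuity argument on each. This proves the first claim. Under the second hypothesis, the left side of \eqref{nl1} is then finite on $[0,\infty)$. By \eqref{str}, $e^{-it\Delta_{\R^2\times\T}}u(t)$ is Cauchy in $H^1$ as $t\to+\infty$.
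\end{proof}

\section{Interaction estimates}\label{se3}

Let $\beta$ be the convolution of $s^{-2}\sin^2(s/8)$ with $(1+s^2)^{-1}$, normalized to have integral one. It is smooth, bounded and even, and
\[
\beta(s)\gtrsim(1+s^2)^{-1},\qquad\hat\beta\ge0,\qquad
\operatorname{supp}\hat\beta\subset[-\tfrac14,\tfrac14],\qquad\hat\beta\gtrsim1\text{ on }[-\tfrac18,\tfrac18].
\]
Put $\beta_r(s)=r\beta(rs)$ and $b_r(s)=\int_0^s\beta_r$, so that $b_r$ is odd and $|b_r|\le\frac12$. Call a scalar function $A(t,x)$ an \emph{$r$-weight} if $|A|\le1$ and $A$ has frequency at most $r/4$. If $\sigma(t,\cdot)$ is bounded in $L^1(\R)$, then $(b_r*\sigma)(x_1)$ and $r^{-1}(\beta_r*\sigma)(x_1)$ are $r$-weights multiplied by $O(\|\sigma\|_{L^\infty L^1})$.

For $f\in S(J)$ of bounded frequency, define the following functions of $t$ and $s=x_1$:
\[
\sigma_f=\int|f|^2\dd x_2,\qquad p_f=\im\int\la\partial_1f,f\ra\dd x_2,\qquad q_f=\int|\partial_1f|^2\dd x_2 .
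\]
Such an $f$ is smooth in $x$, with all derivatives in $L^2$, which justifies the computations below. The local mass identity reads
\begin{equation}\label{mass}
\partial_t\sigma_f+2\partial_sp_f=2\im\int\la\cL f,f\ra\dd x_2 .
\end{equation}
For two such functions $f,g$ and $h\in\R$, let
\[
\Psi_h(s)=\big(f_j(s+h,z)\overline{g_k(s,z')}\big)_{j,k\in\Z,\ z,z'\in\R},
\]
an element of the Hilbert space $L^2(\R^2_{z,z'};\ell^2(\Z^2))$. Its squared norm is $\sigma_f(s+h)\sigma_g(s)$.

\subsection{A bilinear estimate}
We measure mass fluxes by
\[
\Phi_N(g)=\sup_{A\text{ real $N$-weight}}\Big|\iint A\im\la\cL g,g\ra\dd x\dd t\Big|,\qquad
\Gamma(\phi)=\sup_{h\in\R^2}\iint|\cL\phi||\phi^h|\dd x\dd t .
\]

\begin{lemma}[Bilinear estimate]\label{bil}
Let $g\in S(J)$ have frequency at most $2N$, and let $\phi\in S(J)$ have frequency at least $R\ge16N$. Then
\begin{equation}\label{bil1}
\big\||g||\phi|\big\|_2^2\lesssim\frac NR\Big[\|\phi\|_{L^\infty L^2}^2\big(\|g\|_{L^\infty L^2}^2+\Phi_N(g)\big)+\|g\|_{L^\infty L^2}^2\Gamma(\phi)\Big].
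\end{equation}
In particular,
\begin{equation}\label{bil2}
\big\||g||\phi|\big\|_2\lesssim(N/R)^{1/2}\|g\|_S\|\phi\|_S .
\end{equation}
\end{lemma}

\begin{proof}
First let $f\in S(J)$ have bounded frequency contained in $\{\xi_1\ge2N+d\}$, where $d>0$. By \eqref{mass},
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\iint b_N(s-s')&\sigma_f(s)\sigma_g(s')\dd s\dd s'\\
={}&2\iint\beta_N(h)\big[p_f(s+h)\sigma_g(s)-\sigma_f(s+h)p_g(s)\big]\dd s\dd h\\
&+2\im\int(b_N*\sigma_g)\la\cL f,f\ra-(b_N*\sigma_f)\la\cL g,g\ra\dd x .
\end{align*}
The bracket equals $\im\la\partial_s\Psi_h,\Psi_h\ra$, and the Fourier transform of $\Psi_h$ in $s$ is supported in $[d,\infty)$. By Plancherel's theorem, the first term on the right is at least $2d\int\sigma_f\,(\beta_N*\sigma_g)\dd s$.

Now $g=P_{2N}g$, and the kernel of $P_{2N}$ is $O(N\beta_N(x_1))$. So Cauchy--Schwarz gives $|g(x)|^2\lesssim N(\beta_N*\sigma_g)(x_1)$. Integrating in time, we find
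\[
\frac dN\big\||g||f|\big\|_2^2\lesssim\|f\|_{L^\infty L^2}^2\big(\|g\|_{L^\infty L^2}^2+\Phi_N(g)\big)+\|g\|_{L^\infty L^2}^2\iint|\cL f||f| .
\]
The same holds with $\xi_1$ replaced by $\xi\cdot\omega$ for any unit vector $\omega$.

Write $\phi=\sum_{n\ge0}(P_{2^nR}-P_{2^{n-1}R})\phi$, and split the $n$th term smoothly into four sectors, each contained in a half-plane $\xi\cdot\omega\ge2^{n-2}R$. Each piece $f$ is the convolution of $\phi$ with a kernel of $L^1$ norm $O(1)$, so $\iint|\cL f||f|\lesssim\Gamma(\phi)$. Apply the last display with $d=2^{n-3}R$, take square roots and sum in $n$. This gives \eqref{bil1}, and \eqref{bil2} follows by H\"older's inequality.
\end{proof}

\subsection{The interaction Morawetz estimate}
Now take $g=f$ in the definition of $\Psi_h$.

\begin{lemma}[Interaction Morawetz estimate]\label{mor}
Let $f\in S(J)$ have bounded frequency and satisfy $\cL f=\cN+\cE$. Assume that either $\cN=F(f)$, or $\cN=F_t(f)$ and $\|f\|_X<\infty$. Let $r>0$, $A=b_r*\sigma_f$ and $B=b_r*p_f$. Then
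\begin{multline}\label{mor1}
\int_J\int\beta_r(h)\|\partial_s\Psi_h\|_{L^2_s}^2\dd h\dd t\le\|f\|_{L^\infty L^2}^3\|\nabla f\|_{L^\infty L^2}\\
+\Big|\iint\la\cE,\,2A\partial_1f+(\partial_1A-2iB)f\ra\dd x\dd t\Big| .
\end{multline}
The left side is at least a constant times $\int_J\int_{|\lambda|\le r/8}\lambda^2\big|\widehat{|f|^2}(t,\lambda,0)\big|^2\dd\lambda\dd t$.
\end{lemma}

\begin{proof}
Drop the subscript $f$, and let a prime on $\sigma$ denote $\partial_s$. By \eqref{ham}, $\cN$ does not contribute to \eqref{mass}, and the local momentum identity is
\[
\partial_tp+\partial_s\big(2q-\tfrac12\sigma''+\gamma\big)=\re\int\la\cE,\partial_1f\ra-\la\partial_1\cE,f\ra\dd x_2,
\qquad\gamma=\tfrac12\int\la\cN,f\ra\dd x_2\ge0 .
\]
Let $\mathcal M=\iint b_r(s_1-s_2)p(s_1)\sigma(s_2)\dd s_1\dd s_2$, so that $|\mathcal M|\le\frac12\|f(t)\|_2^3\|\nabla f(t)\|_2$. Integrate by parts and use that $\beta_r$ is even. With subscripts $1,2$ denoting evaluation at $s_1,s_2$, we obtain
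\begin{align*}
\frac{\mathrm d\mathcal M}{\mathrm dt}={}&\iint\beta_r(s_1-s_2)\Big(\big[q_1\sigma_2+\sigma_1q_2-2p_1p_2+\tfrac12\sigma_1'\sigma_2'\big]+\gamma_1\sigma_2\Big)\dd s_1\dd s_2\\
&+\re\int\la\cE,\,2A\partial_1f+(\partial_1A-2iB)f\ra\dd x .
\end{align*}
Since $\int\la\partial_1f,f\ra\dd x_2=\frac12\sigma'+ip$, the square bracket is the squared norm of $\partial_s\Psi_h(s_2)$, where $h=s_1-s_2$. This proves \eqref{mor1}.

Since $p^2\le q\sigma$, the bracket is at least $\frac12\sigma_1'\sigma_2'$. The last claim follows from Plancherel's theorem and the properties of $\hat\beta$.
\end{proof}

\section{Existence of a frequency-localized solution}\label{se4}

In this section and the next, $u$ denotes a solution of \eqref{RS}. Suppose that Theorem \ref{res} fails. Then
\[
m_*=\sup\{m:\Lambda(m)<\infty\}\in(0,\infty).
\]
Put $M=m_*+1$. Implicit constants may depend on $M$. We first show that a solution of nearly critical mass and large $L^4$ norm cannot have two distant parts in frequency.

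\begin{lemma}[Frequency localization]\label{split}
For every small $\eta>0$ there are $L(\eta)$ and $D(\eta)$ with the following property. Let $u$ be a solution on $I$ with mass at most $m_*+\eta^2/2$ and $\|u\|_{L^4(I)}\ge L(\eta)$. Then for all $t_0\in I$, $\xi_0\in\R^2$ and $r>0$,
\[
\|\hat u(t_0)\|_{L^2(|\xi-\xi_0|\le r)}\ge\eta\quad\Longrightarrow\quad
\|\hat u(t_0)\|_{L^2(|\xi-\xi_0|>D(\eta)r)}\le\eta .
\]
\end{lemma}

\begin{proof}
By symmetry, assume $\xi_0=0$ and $r=1$. Put $m=m_*-\eta^2/2$ and $L=L(\eta)=2\Lambda(m)+3$. We work on an interval $J\subset I$ containing $t_0$ with $\|u\|_{L^4(J)}=L$. Constants in this proof may depend on $L$, so $\|u\|_S\lesssim1$.

Let $0<\delta\le1/16$. The operators $Q_i=P_{\delta^{-2i-2}}-P_{\delta^{-2i}}$, $i\ge0$, have uniformly integrable kernels, and their symbols are nonnegative with sum at most one. Interpolation between $L^2$ and $L^\infty$ gives $\sum_i\|Q_iu\|_4^4\lesssim1$. So $\|Q_iu\|_4\le\delta$ for some $i\lesssim\delta^{-4}$. Put $R=\delta^{-2i-1}$. Then $1\le R\le D/2$ for a number $D$ depending only on $\delta$, $L$ and $M$, and
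\[
u=u^-+u^++Q_iu,\qquad u^-=u_{\le\delta R},\qquad u^+=u_{>R/\delta}.
\]

Let $f=u_{\le R}$ and $g=u_{>R}$. Both $f-u^-$ and $g-u^+$ are $O(\delta)$ in $L^4$, and \eqref{bil2} gives $\||u^-||u^+|\|_2\lesssim\delta$. Hence $F(u)=F(u^-)+F(u^+)+O(\delta)$ in $L^{4/3}$. Since $P_RF(u^-)=F(u^-)$, we get
\[
\cL f-F(f)=P_RF(u^+)+O(\delta),\qquad\cL g-F(g)=-P_RF(u^+)+O(\delta)
\]
in $L^{4/3}$. If $\|\phi\|_S\le1$, then \eqref{bil2} gives
\[
\Big|\iint\la P_RF(u^+),\phi\ra\Big|\lesssim\|u^+\|_4^2\big\||u^+||P_R\phi|\big\|_2\lesssim\delta^{1/2}.
\]
By \eqref{dual}, both $\cD(\cL f-F(f))$ and $\cD(\cL g-F(g))$ are $O(\delta^{1/2})$ in $L^4$.

Fix $\delta$ small enough for Lemma \ref{stab}; this fixes $D=D(\eta)$. If the implication failed, both $f(t_0)$ and $g(t_0)$ would have mass at most $m$. Lemma \ref{stab} would then give $L\le\|f\|_4+\|g\|_4\le2\Lambda(m)+2$, which is false.
\end{proof}

A ball to which this lemma applies will be found by the following computation.

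\begin{lemma}\label{ball}
If $f\in L^2(\R^2;\ell^2)$, $\rho=|e^{it\Delta}f|^2$ and $r>0$, then
\[
\int_\R\int_{|\zeta|\le r}|\hat\rho(t,\zeta)|^2\dd\zeta\dd t\lesssim\iint\min\Big(1,\frac r{|\xi-\xi'|}\Big)|\hat f(\xi)|^2|\hat f(\xi')|^2\dd\xi\dd\xi' .
\]
\end{lemma}

\begin{proof}
Write $\zeta=\lambda\omega$ with $\lambda>0$ and $|\omega|=1$. Let $\mu_\omega(s)$ be the integral of $|\hat f|^2$ over the line $\xi\cdot\omega=s$. We have
\[
\hat\rho(t,\lambda\omega)=\frac1{2\pi}\int e^{-it(2\lambda\,\xi\cdot\omega+\lambda^2)}\la\hat f(\xi+\lambda\omega),\hat f(\xi)\ra\dd\xi .
\]
Plancherel's theorem in $t$ and Cauchy--Schwarz on each line give
\[
\int_\R|\hat\rho(t,\lambda\omega)|^2\dd t\lesssim\lambda^{-1}\int\mu_\omega(s+\lambda)\mu_\omega(s)\dd s .
\]
Integrate against $\lambda\dd\lambda\dd\omega$ over $\lambda<r$. It remains to note that the set of $\omega$ with $0<(\xi-\xi')\cdot\omega<r$ has measure $O(\min(1,r/|\xi-\xi'|))$.
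\end{proof}

\begin{proposition}[Existence of a frequency-localized solution]\label{exist}
For every sufficiently small $\kappa>0$ there is $c>0$ with the following property. For every $\eta>0$ there are a solution $u$ of mass at most $M$ on a union $I$ of consecutive intervals $J_1,\dots,J_n$, numbers $N_k>0$ with $\sum_kN_k=1$, and points $\xi_k\in\R^2$, such that:
\begin{enumerate}
\item[(i)] $\|u\|_{L^4(J_k)}=\kappa$, and $\|\hat u(t)\|_{L^2(|\xi-\xi_k|>N_k)}\le\kappa$ for $t\in J_k$;
\item[(ii)] $|\xi_k-\xi_{k+1}|\le N_k+N_{k+1}$;
\item[(iii)] $\int_{J_k}\int_{|\zeta|>cN_k}\big|\widehat{|u|^2}\big|^2\dd\zeta\dd t=\frac34\kappa^4$;
\item[(iv)] for some $k_*$ and some $t_*\in J_{k_*}$, we have $\xi_{k_*}=0$ and $\|\hat u(t_*)\|_{L^2(|\xi|>\eta)}\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\eta$ is small in terms of $\kappa$. Since $\Lambda(m_*+\eta^2/2)=\infty$, for any $n$ there is a solution of mass at most $m_*+\eta^2/2$ on $n$ consecutive intervals $J_k$ with $\|u\|_{L^4(J_k)}=\kappa$. We take $n$ large in terms of $\kappa$ and $\eta$. Then the mass exceeds $m_*/2$, and both uses of Lemma \ref{split} below are allowed.

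Choose $r_k>0$ so that $\int_{J_k}\int_{|\zeta|\le r_k}|\widehat{|u|^2}|^2=\kappa^4/4$, and let $t_k$ be the left endpoint of $J_k$. By \eqref{str},
\begin{equation}\label{lin}
\|u-e^{i(t-t_k)\Delta}u(t_k)\|_{S(J_k)}\lesssim\kappa^3 .
\end{equation}
So $|u|^2$ and $|e^{i(t-t_k)\Delta}u(t_k)|^2$ differ by $O(\kappa^4)$ in $L^2(J_k\times\R^2)$. Lemma \ref{ball} now gives, for every $a\ge1$,
\[
\kappa^4\lesssim M\sup_{\xi_0}\|\hat u(t_k)\|_{L^2(|\xi-\xi_0|\le ar_k)}^2+M^2/a .
\]
Fix $a\ge2/\kappa$ large in terms of $\kappa$ and $M$. Then there is $\xi_k$ with $\|\hat u(t_k)\|_{L^2(|\xi-\xi_k|\le ar_k)}\ge1/a$. By Lemma \ref{split},
\begin{equation}\label{tail}
\|\hat u(t_k)\|_{L^2(|\xi-\xi_k|>aD(\eta')r_k)}\le\eta'\qquad\text{for }\eta'\in\{1/a,\eta\}.
\end{equation}

Set $c=(aD(1/a))^{-1}$ and $N_k=r_k/c$, and rescale so that $\sum_kN_k=1$. Then (iii) holds, and (i) follows from \eqref{lin} and \eqref{tail}. At time $t_{k+1}$, each of the balls $|\xi-\xi_k|\le N_k$ and $|\xi-\xi_{k+1}|\le N_{k+1}$ carries more than half of the mass. So they meet, which is (ii).

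Finally, choose $k_*$ with $N_{k_*}\le1/n$, put $t_*=t_{k_*}$, and make $\xi_{k_*}=0$ by a Galilean transformation. For large $n$ we have $aD(\eta)r_{k_*}\le\eta$, so \eqref{tail} gives (iv).
\end{proof}

\section{Rigidity theorem}\label{se5}

\subsection{A recursion for the high frequencies}
Let $u$ be any solution of \eqref{RS} on $J$ with mass at most $M$. From now on $N$ is dyadic. Define
\[
Z(\phi)=\sup_{h\in\R^2}\big\||u^h||\phi|\big\|_2,\qquad Y(N)=\|u_{>N}\|_4+Z(u_{>N}).
\]
We write $f^*$ for any function $\mu*|f|$, where $\mu$ is a time-independent positive measure on $\R^2$ of mass $O(1)$ that may change at each occurrence. For example, $|f_{\le N}|+|f_{>N}|\le f^*$. Minkowski's inequality gives
\begin{equation}\label{star}
\|u^*\phi^*\|_2\lesssim Z(\phi).
\end{equation}
In particular, $Y(N')\lesssim Y(N)$ for $N'\ge N$.

One lemma controls the truncation errors in the mass, energy and Morawetz identities.

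\begin{lemma}[Truncation error]\label{err}
Let $v=u_{\le N}$ and $\cE=P_NF(u)-F(v)$, so that $\cL v=F(v)+\cE$. Let $A$ be an $N$-weight, and let $\psi$ be one of
\[
Av,\qquad N^{-1}A\partial_1v,\qquad N^{-2}\Delta v,\qquad N^{-2}F(v).
\]
Then
\[
\int_J\Big|\int\la\cE,\psi\ra\dd x\Big|\dd t\lesssim Y(N/32)^2 .
\]
\end{lemma}

\begin{proof}
Put $v_0=u_{\le N/32}$ and $w=u_{>N/32}$, so that $u=v_0+w$ and $v=v_0+P_Nw$. Let $\psi_0$ be $\psi$ with $v$ replaced by $v_0$. Then $\psi_0$ has frequency at most $N/2$, and
\[
|\psi_0|\le u^*,\qquad|\psi-\psi_0|\le w^* .
\]
For $\psi=N^{-2}F(v)$, these bounds use Bernstein's inequality $\|v\|_\infty+\|v_0\|_\infty\lesssim N$.

Since $P_NF(v_0)=F(v_0)$, we have
\[
|\cE|\le|P_N(F(u)-F(v_0))|+|F(v)-F(v_0)|\le\big(w^*(u^*)^2\big)^* .
\]
By \eqref{star}, the pairing with $\psi-\psi_0$ contributes $O(Z(w)^2)$.

Next, $\int\la\cE,\psi_0\ra\dd x=\int\la F(u)-F(v),\psi_0\ra\dd x$. Expanding the cubic $F$ about $v_0$ gives
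\[
F(u)-F(v)=F'(v_0)u_{>N}+O\big((w^*)^2u^*\big),
\]
where $F'$ is the real derivative. The first term has frequency at least $7N/8$, so it is orthogonal to $\psi_0$. The second contributes $O(Z(w)^2)$, again by \eqref{star}.
\end{proof}

\begin{lemma}[Recursion]\label{rec}
There is $C_1=C_1(M)\ge1$ with the following property. If $\theta\le1/32$ is dyadic and $Y(\theta N/32)\le\theta^{1/2}$, then for every $t_0\in J$,
\[
Y(N)\le C_1\big(\|u_{>N}(t_0)\|_2+\theta^{1/2}Y(N/8)\big).
\]
\end{lemma}

\begin{proof}
Splitting $J$ at $t_0$, we may assume that $t_0$ is an endpoint. Let $g=u_{\le\theta N}$. Since $\la F(g),g\ra$ is real, Lemma \ref{err} gives $\Phi_{\theta N}(g)\lesssim Y(\theta N/32)^2\le1$. We also have $\|u-g\|_4\lesssim\theta^{1/2}$. Apply \eqref{bil1} to each translate of $g$, and H\"older's inequality to $u-g$. For every $\phi\in S(J)$ of frequency at least $N/2$ this gives
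\begin{equation}\label{Z}
Z(\phi)\lesssim\theta^{1/2}\big(\|\phi\|_{L^\infty L^2}+\|\phi\|_4+\Gamma(\phi)^{1/2}\big)\lesssim\theta^{1/2}\|\phi\|_S .
\end{equation}

Let $w=u_{>N}$. Since $F(u_{\le N/8})$ has frequency below $N$,
\[
|\cL w|=\big|(1-P_N)\big(F(u)-F(u_{\le N/8})\big)\big|\le\big(|u_{>N/8}|(u^*)^2\big)^* .
\]
So \eqref{star} gives, for every $\phi$,
\begin{equation}\label{force}
\sup_h\iint|\cL w||\phi^h|\lesssim Y(N/8)Z(\phi).
\end{equation}

We use this twice. First, $\cL w=(1-P_{N/2})\cL w$, so in \eqref{dual} we may replace $\phi$ by $\phi_{>N/2}$. Then \eqref{force} and \eqref{Z} give
\[
\|w\|_4\lesssim\|w(t_0)\|_2+\theta^{1/2}Y(N/8).
\]
Second, taking $\phi=w$ in \eqref{force} gives $\Gamma(w)\lesssim Y(N/8)^2$. By \eqref{green}, $\|w\|_{L^\infty L^2}\lesssim\|w(t_0)\|_2+Y(N/8)$. Also $\|w\|_4\lesssim Y(N/8)$. The first inequality in \eqref{Z} therefore gives
\[
Z(w)\lesssim\theta^{1/2}\big(\|w(t_0)\|_2+Y(N/8)\big).\qedhere
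\]
\end{proof}

\subsection{Proof of Theorem \ref{res}}
Suppose the theorem fails. Let $C_2\ge1$ be the absolute constant in \eqref{sub} below. Fix a dyadic $\theta$, and then a $\kappa$ small enough for Proposition \ref{exist}, such that
\begin{equation}\label{const}
64C_1C_2\theta^{1/2}\le1,\qquad32C_1C_2\kappa\le\theta^{3/2}.
\end{equation}
Take the solution $u$ given by Proposition \ref{exist}, with $\eta\le1$ to be chosen.

\smallskip
\noindent\textbf{Step 1: the long-time Strichartz estimate.}
A \emph{block} $J$ is a union of consecutive intervals $J_k$. Put $K(J)=\sum_{J_k\subset J}N_k$, and call the points $\xi_k$ with $J_k\subset J$ the \emph{centers} of $J$. By (ii), any two centers are within $2K(J)$ of each other. Let $Y(J,N,\xi)$ be $Y(N)$ computed on $J$, with $P_N$ replaced by $P_N^\xi=\varphi((D-\xi)/N)$. By Galilean invariance, Lemma \ref{rec} holds for these quantities. We claim that
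\begin{equation}\label{LTS}
Y(J,N,\xi)\le2C_1\kappa\qquad\text{if $K(J)\le\theta^2N$ and $\xi$ is a center of $J$.}
\end{equation}

We argue by induction on $N$. For small $N$ there is no such block. Suppose the claim holds for all dyadic numbers below $N$, and let $J$ and $\xi$ be as in \eqref{LTS}. Let $\lambda\in\{1/8,\theta/32\}$. Going from left to right and taking each block as long as possible, divide $J$ into blocks $J'$ that either are single intervals or satisfy $K(J')\le\theta^2\lambda N/4$. Any two consecutive blocks have total $K$ greater than $\theta^2\lambda N/4$, so there are $O(1/\lambda)$ blocks.

On a single interval, $Y(J',\lambda N,\xi)\lesssim\kappa$ by (i). On any other block, pick a center $\xi'$ of $J'$. Then $|\xi-\xi'|\le2\theta^2N\le\lambda N/2$, so
\[
1-P^\xi_{\lambda N}=(1-P^\xi_{\lambda N})(1-P^{\xi'}_{\lambda N/4}).
\]
By the induction hypothesis, $Y(J',\lambda N,\xi)\lesssim Y(J',\lambda N/4,\xi')\le2C_1\kappa$. Summing over the blocks gives, with an absolute constant $C_2$,
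\begin{equation}\label{sub}
Y(J,\lambda N,\xi)\le C_2C_1\kappa/\lambda .
\end{equation}

For $\lambda=\theta/32$, this and \eqref{const} verify the hypothesis of Lemma \ref{rec}. Apply that lemma with $t_0\in J_k$, where $\xi=\xi_k$. Using (i), and \eqref{sub} with $\lambda=1/8$, we get
\[
Y(J,N,\xi)\le C_1\big(\kappa+8\theta^{1/2}C_2C_1\kappa\big)\le2C_1\kappa .
\]
This proves \eqref{LTS}.

\smallskip
\noindent\textbf{Step 2: decay of the high frequencies.}
From now on $J=I$, so $K(J)=1$, and we use the center $\xi_{k_*}=0$. Implicit constants may depend on $M,\theta,\kappa$, but not on $\eta$ or $N$. By \eqref{LTS}, $Y(N)\le\theta^{1/2}$ for $N\ge\theta^{-2}$. So for $N\ge32\theta^{-3}$, Lemma \ref{rec} with $t_0=t_*$, together with (iv) and \eqref{const}, gives
\[
Y(N)\le C_1\eta+\tfrac1{64}Y(N/8).
\]
Iterating, we obtain $Y(N)\lesssim\eta+N^{-2}$ for $N\ge\theta^{-2}$. Now let $N$ be large and choose $\eta=N^{-2}$. Then
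\begin{equation}\label{dec}
Y(N/32)\lesssim N^{-2}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: the energy is small.}
Let $v=u_{\le N}$ and $E=\int\frac12|\nabla v|^2+\frac14\la F(v),v\ra\dd x$. By (iv), $\|\nabla v(t_*)\|_2\lesssim\eta+N\eta\lesssim N^{-1}$. The Gagliardo--Nirenberg inequality gives $E(t_*)\lesssim N^{-2}$. By \eqref{ham},
\[
\Big|\frac{\mathrm dE}{\mathrm dt}\Big|\le\Big|\int\la\cE,-\Delta v+F(v)\ra\dd x\Big| .
\]
By Lemma \ref{err} and \eqref{dec}, the total variation of $E$ on $I$ is $O(N^2N^{-4})$. Hence
\begin{equation}\label{en}
\|\nabla v\|_{L^\infty L^2}\lesssim N^{-1}.
\end{equation}

\smallskip
\noindent\textbf{Step 4: the contradiction.}
Apply Lemma \ref{mor} to $v$ with $r=N$. The functions $A$, $N^{-1}\partial_1A$ and $N^{-1}B$ are bounded multiples of $N$-weights. So Lemma \ref{err} bounds the last term of \eqref{mor1} by $O(NY(N/32)^2)$. The same is true after any rotation of $\R^2$. Averaging over rotations and using \eqref{dec} and \eqref{en}, we obtain
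\begin{equation}\label{up}
\int_I\int_{|\zeta|\le N/8}|\zeta|\,\big|\widehat{|v|^2}\big|^2\dd\zeta\dd t\lesssim N^{-1}.
\end{equation}

On the other hand, by \eqref{star} and \eqref{dec}, both $|u|^2$ and $|v|^2$ are within $O(N^{-2})$ of $|u_{\le N/32}|^2$ in $L^2(I\times\R^2)$. The last function has frequency at most $N/8$. So for large $N$, (iii) gives
\[
\int_{J_k}\int_{cN_k<|\zeta|\le N/8}\big|\widehat{|v|^2}\big|^2\dd\zeta\dd t\ge\tfrac12\kappa^4\qquad\text{for every }k .
\]
The left side of \eqref{up} is therefore at least $\frac12c\kappa^4\sum_kN_k=\frac12c\kappa^4$. Since $c$ and $\kappa$ do not depend on $N$, this contradicts \eqref{up} for large $N$. \qed

\section{Scattering on the waveguide}\label{se6}

Let $u$ be the global solution of \eqref{NLS}, and let $U$ be the corresponding solution of \eqref{WG}. Implicit constants may depend on $u_0$.

\begin{lemma}[Decay]\label{decay}
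Let $\chi_1,\chi_2\in C_c^\infty(\R^2)$ and $j,k\in\Z$, and put $f_1=\chi_1(D)U_j$, $f_2=\chi_2(D)U_k$. Then $\nabla(f_1\bar f_2)\in L^2(\R\times\R^2)$, and $\|f_1(t)\|_\infty\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix a compact interval $J$, and apply Lemma \ref{mor} with $r=1$ to $f=P_NU$. By \eqref{nl2}, the error $\cE=P_NF_t(U)-F_t(P_NU)$ tends to zero in $L^{4/3}(J\times\R^2)$ as $N\to\infty$. It is paired with a function that stays bounded in $L^4$. So for large $N$,
\begin{equation}\label{morU}
\int_J\int\beta(h)\|\partial_s\Psi_h\|_{L^2_s}^2\dd h\dd t\lesssim1,
\end{equation}
with a constant independent of $J$.

Let $K_1,K_2$ be the Schwartz kernels of $\chi_1(D),\chi_2(D)$. For large $N$ we have $\chi_i(D)f=\chi_i(D)U$, so
\[
\partial_1(f_1\bar f_2)(x)=\int K_1(a,x_2-z)\overline{K_2(a',x_2-z')}\,(\partial_s\Psi_{a'-a})_{jk}(x_1-a',z,z')\dd z\dd z'\dd a\dd a' .
\]
Use Cauchy--Schwarz in $z'$, Young's inequality in $z$, and Minkowski's inequality in $a,a'$. At each time this gives
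\begin{align*}
\|\partial_1(f_1\bar f_2)\|_{L^2_x}&\le\iint\|K_1(a,\cdot)\|_{L^1}\|K_2(a',\cdot)\|_{L^2}\|\partial_s\Psi_{a'-a}\|_{L^2_s}\dd a\dd a'\\
&\lesssim_{\chi_1,\chi_2}\Big(\int\beta(h)\|\partial_s\Psi_h\|_{L^2_s}^2\dd h\Big)^{1/2}.
\end{align*}
By \eqref{morU}, $\partial_1(f_1\bar f_2)\in L^2(\R\times\R^2)$. The derivative $\partial_2$ is treated in the same way.

In particular, $\nabla|f_1|^2\in L^2(\R\times\R^2)$. The Gagliardo--Nirenberg inequality $\|\rho\|_{L^3}^3\lesssim\|\nabla\rho\|_{L^2}^2\|\rho\|_{L^1}$ on $\R^2$, with $\rho=|f_1|^2$, shows that $f_1\in L^6(\R\times\R^2)$. Moreover $\|F_t(U(t))\|_2\lesssim\|u(t)\|_{L^6(\R^2\times\T)}^3\lesssim1$. So \eqref{WG} and Bernstein's inequality show that $f_1$ is uniformly Lipschitz in $(t,x)$. A Lipschitz function in $L^6$ tends to zero at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{crit} and time reversal, it suffices to show that $\|U\|_{L^4([0,\infty))}<\infty$. Suppose not. Put $m=\|U(0)\|_2^2$ and $L=\Lambda(m)+2$, which is finite by Theorem \ref{res}. For every $T>0$ there is an interval $J_T=[T,T']$ with $\|U\|_{L^4(J_T)}=L$. By Lemma \ref{crit}, $\|U\|_{X(J_T)}\lesssim1$ uniformly in $T$.

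Let $\cR=F_t-F$ be the nonresonant part of the nonlinearity, and take $t_0=T$ in $\cD$. We claim that
\begin{equation}\label{nr}
\|\cD\cR(U)\|_{L^4(J_T)}\to0\qquad\text{as }T\to\infty .
\end{equation}
Granting this, Lemma \ref{stab} gives $L\le\Lambda(m)+1$ for large $T$, a contradiction.

To prove \eqref{nr}, let $V_j=P_RU_j$ for $|j|\le R$ and $V_j=0$ otherwise. On $J_T$ we have $\|V\|_X\lesssim1$ and $\|U-V\|_4\lesssim R^{-1}\|U\|_X$. By \eqref{str} and \eqref{nl2}, $\|\cD(\cR(U)-\cR(V))\|_4\lesssim R^{-1}$ uniformly in $T$. So it suffices to treat $\cR(V)$ for fixed $R$. It has finitely many nonzero components, each a finite sum of terms
\[
e^{-it\Omega}W,\qquad W=f_1\bar f_2f_3,\qquad f_i=P_RU_{j_i},\qquad\Omega\ne0 .
\]
Since $\cL(e^{-it\Omega}W)=\Omega e^{-it\Omega}W+e^{-it\Omega}\cL W$, Duhamel's formula and \eqref{str} give
\begin{equation}\label{nf}
|\Omega|\,\|\cD(e^{-it\Omega}W)\|_4\lesssim\|W\|_4+\|W(T)\|_2+\|\cL W\|_{4/3}.
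\end{equation}
By the product rule,
\[
\cL W=(\cL f_1)\bar f_2f_3-f_1\overline{\cL f_2}\,f_3+f_1\bar f_2\,\cL f_3+2\nabla(f_1\bar f_2)\cdot\nabla f_3+2f_3\operatorname{div}(f_1\nabla\bar f_2).
\]
The norms $\|f_i\|_{S(J_T)}$ and $\|\nabla f_i\|_{L^4(J_T)}$ are bounded uniformly in $T$. By Lemma \ref{decay}, the quantities
\[
\|f_i\|_\infty,\qquad\|\nabla(f_1\bar f_2)\|_2,\qquad\|\operatorname{div}(f_1\nabla\bar f_2)\|_2,
\]
computed on $[T,\infty)\times\R^2$, tend to zero as $T\to\infty$. By H\"older's inequality, so does the right side of \eqref{nf}. This proves \eqref{nr} and the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} J.~Bourgain, \emph{Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity}, Int. Math. Res. Not. (1998), 253--283.

\bibitem{B2} J.~Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

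\bibitem{C} T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CGYZ} X.~Cheng, Z.~Guo, K.~Yang and L.~Zhao, \emph{On scattering for the cubic defocusing nonlinear Schr\"odinger equation on the waveguide $\R^2\times\T$}, Rev. Mat. Iberoam. 36 (2020), 985--1011; arXiv:1705.00954.

\bibitem{CGT} J.~Colliander, M.~Grillakis and N.~Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 62 (2009), 920--968.

\bibitem{CKSTT1} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{CKSTT2} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008), 767--865.

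\bibitem{D} B.~Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J. 165 (2016), 3435--3516.

\bibitem{HP} Z.~Hani and B.~Pausader, \emph{On scattering for the quintic defocusing nonlinear Schr\"odinger equation on $\R\times\T^2$}, Comm. Pure Appl. Math. 67 (2014), 1466--1542.

\bibitem{HPTV} Z.~Hani, B.~Pausader, N.~Tzvetkov and N.~Visciglia, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces and applications}, Forum Math. Pi 3 (2015), e4.

\bibitem{IT} M.~Ifrim and D.~Tataru, \emph{Global solutions for 1D cubic defocusing dispersive equations: Part I}, Forum Math. Pi 11 (2023), e31.

\bibitem{PV} F.~Planchon and L.~Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{SZ} Q.~Su and Z.~Zhao, \emph{Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$}, arXiv:2609.24830.

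\bibitem{TZ} L.~Tu and Y.~Zhou, \emph{Physical space proof of bilinear estimates and applications to nonlinear dispersive equations}, arXiv:2410.13656.

\bibitem{TV1} N.~Tzvetkov and N.~Visciglia, \emph{Small data scattering for the nonlinear Schr\"odinger equation on product spaces}, Comm. Partial Differential Equations 37 (2012), 125--135.

\bibitem{TV2} N.~Tzvetkov and N.~Visciglia, \emph{Well-posedness and scattering for nonlinear Schr\"odinger equations on $\R^d\times\T$ in the energy space}, Rev. Mat. Iberoam. 32 (2016), 1163--1188.

\bibitem{W1} J.~Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems}, arXiv:2611.41180.

\bibitem{W2} J.~Wang, \emph{Global well-posedness and scattering for defocusing nonlinear Schr\"odinger equations on $\R^2$ at almost critical regularity}, arXiv:2612.17276.

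\bibitem{YZ} K.~Yang and L.~Zhao, \emph{Global well-posedness and scattering for mass-critical, defocusing, infinite dimensional vector-valued resonant nonlinear Schr\"odinger system}, SIAM J. Math. Anal. 50 (2018), 1593--1655; arXiv:1704.08976.

\end{thebibliography}

\end{document}
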